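\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amscd}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{restated}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Is}{I^\sharp}
\newcommand{\HFK}{\mathrm{HFK}'}
\newcommand{\GC}{\mathrm{GC}'}
\newcommand{\RP}{\mathbb{RP}^2}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Ord}{Ord}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Torsion order and non-orientable cobordisms]{A short proof of the torsion order bounds\\ for non-orientable knot cobordisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gong and Marengon showed that the torsion orders of instanton homology and of unoriented knot Floer homology constrain the genus and the number of local maxima of a non-orientable knot cobordism. We give a short proof of both inequalities. Non-orientability enters only through the fact that one band move between knots changes the torsion order by at most one. For instantons, we prove this by adding a crosscap that makes the band orientable, and then exchanging two saddles. For knot Floer homology it can be read off a grid diagram, so no non-orientable TQFT is needed.
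\end{abstract}

\maketitle

\section{Introduction}

Floer homology gives information not only on the genus of a surface in $I\times S^3$, but also on its critical points. Juh\'asz, Miller, and Zemke~\cite{JMZ} related the number of local maxima of an orientable knot cobordism to the torsion in the knot Floer homology of its ends. Gong and Marengon~\cite{GM} found the corresponding statement for non-orientable cobordisms, in two Floer theories. The purpose of this paper is to give a simpler proof of their theorem.

Let $\F=\mathbb{Z}/2$. If $N$ is a module over a domain with a distinguished element $v$, its \emph{torsion order} is
\[
\Ord(N)=\inf\{n\geq 0 \mid v^n\cdot\Tors(N)=0\}\in\mathbb{N}\cup\{\infty\}.
\]
For a knot $K\subset S^3$, we write $\Ord_I(K)$ for the torsion order of Kronheimer and Mrowka's instanton homology with local coefficients $\Is(K)$, taking $v=P$ (see Section~\ref{sec:bgI}). We write $\Ord_U(K)$ for that of Ozsv\'ath, Stipsicz, and Szab\'o's unoriented knot Floer homology $\HFK(K)$, taking $v=U$ (see Section~\ref{sec:bgU}).

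Knot cobordisms are smooth and connected, and the projection to $I$ is a Morse function on them. We set $\gamma(\Sigma)=-\chi(\Sigma)$, which is the non-orientable genus when $\Sigma$ is non-orientable.

\begin{theorem}[Gong--Marengon {\cite[Theorem 1.1]{GM}}]
\label{thm:main}
If a cobordism $\Sigma\subset I\times S^3$ from a knot $K_1$ to a knot $K_2$, orientable or not, has $M$ local maxima, then
\begin{align*}
\Ord_I(K_1)&\leq\max\{\Ord_I(K_2),M\}+\gamma(\Sigma),\\
\Ord_U(K_1)&\leq\max\{\Ord_U(K_2),M\}+\gamma(\Sigma).
\end{align*}
\end{theorem}

The proof in \cite{GM} decorates $\Sigma$ and its mirror image and computes the map induced by their composite. We instead pass to torsion orders after each step. Then the maps used in different steps need not be related to one another, and the non-orientable part of the problem reduces to the following statement.

\begin{proposition}
\label{prop:band}
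If a knot $K'$ is obtained from a knot $K$ by one band surgery, then $\Ord_I(K)\leq\Ord_I(K')+1$ and $\Ord_U(K)\leq\Ord_U(K')+1$.
\end{proposition}

The main new point is the proof for instantons. Summing a cylinder with a suitable standard $\RP$ gives a cobordism that induces an isomorphism. If this crosscap straddles one foot of the given band, the band becomes orientable, so its double is an ordinary tube and induces multiplication by $P$. Exchanging the crosscap and the band then exhibits $K'$ as a level of the same surface, so $P$ factors through $\Is(K')$. This replaces the computation of the flip map, the construction of $\omega$ from a Seifert surface, and the analysis of the non-orientable tube in \cite[Section 3]{GM}.

For knot Floer homology, Proposition~\ref{prop:band} is a calculation in a $2\times2$ block of a grid diagram. This removes the need for Fan's TQFT~\cite{Fan}, for the motions of basepoints, and for the flip and stabilisation lemmas of \cite[Section 5]{GM}. The band slides of \cite[Section 3]{GM} are not needed in either theory.

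Several of the ideas come from earlier work. The orientable steps are the doubling arguments of Zemke~\cite{Zribbon}, Levine--Zemke~\cite{LZ}, and Juh\'asz--Miller--Zemke~\cite{JMZ}, on which \cite{GM} also relies. Removing unorientable bands one at a time already occurs in the instanton argument of \cite{GM}. The grid maps are due to Ozsv\'ath, Stipsicz, and Szab\'o~\cite[Section 5]{OSS}, and the inequality for $\Ord_U$ in Proposition~\ref{prop:band} is also a case of a result of Wong reported in the introduction of \cite{GM}. Our exchange of saddles is a form of Kronheimer and Mrowka's observation that two consecutive cobordisms in the unoriented skein triangle compose to a single saddle summed with $\RP$~\cite[Section 7]{KMunknot}. They also use sums with $\RP$ to bound the non-orientable genus in \cite{KMconc}.

\subsection*{Organisation}
Section~\ref{sec:bgI} lists the facts about instantons that we quote, and Section~\ref{sec:techI} treats a single band in that theory. Sections~\ref{sec:bgU} and~\ref{sec:techU} play the same roles for knot Floer homology. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:proof}. No result of \cite{GM} is used.

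\section{Background on instanton homology}
\label{sec:bgI}

\subsection{Groups and cobordism maps}
Fix a domain $\cS$ with a ring homomorphism $\F[T_1^{\pm1},T_2^{\pm1},T_3^{\pm1}]\to\cS$, and let $P\in\cS$ be the image of
\[
T_1T_2T_3+T_1T_2^{-1}T_3^{-1}+T_1^{-1}T_2T_3^{-1}+T_1^{-1}T_2^{-1}T_3.
\]
This is the setting of \cite{GM}, and is the case $T_0=1$ of \cite[Section 2]{KMbn}. The local coefficients are defined by holonomy along a theta graph in a fixed ball of $S^3$. All our constructions avoid this ball.

A link $L\subset S^3$ and a compact $1$-manifold $\omega\subset S^3$ with boundary on $L$ determine an $\cS$-module $\Is(L)_\omega$. A link cobordism $S\subset I\times S^3$, orientable or not, together with a surface $\omega$ whose boundary lies on $S$ and on the two ends, induces an $\cS$-linear map $\Is(S)_\omega$. These maps respect composition and are invariant under isotopy of the pair $(S,\omega)$ rel boundary, and products induce the identity. We omit $\omega$ when it is empty.

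An oriented cobordism may also carry dots, each free to move within its component. For $p\in L$, we write $\Lambda_p$ for the map induced by $I\times L$ with a dot on $I\times\{p\}$.

\subsection{Properties}
To \emph{add an oriented tube} to an oriented surface means to surger it along an embedded $3$-dimensional $1$-handle, compatibly with the orientation. We use four properties.

\begin{enumerate}
\item[(I1)] \cite[Lemma 3.2]{KMconc} If $S'$ is obtained from an oriented cobordism $S$ by adding an oriented tube with feet at $p$ and $q$, then
\[
\Is(S')=\Is(S,p)+\Is(S,q)+P\cdot\Is(S),
\]
where $(S,p)$ denotes $S$ with a dot at $p$. In particular, $\Is(S')=P\cdot\Is(S)$ if $S$ is connected.

\item[(I2)] \cite[Sections 5.2 and 5.3]{KMbn} Adding a split unknotted sphere to a dotted cobordism multiplies its map by $0$ if the sphere has no dot, and by $1$ if it has exactly one dot.

\item[(I3)] \cite[Lemma 4.2]{KMbn} Let $R_\pm\subset S^4$ be the standard copies of $\RP$, with self-intersection $\pm2$. Let $\pi$ be a disc in the complement of $R_+$ whose boundary generates $H_1(R_+)$. Then $\Is(S\# R_+)_\pi=\Is(S)$.

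\item[(I4)] If $K$ is a knot, then $\Is(K)_\omega\cong\Is(K)$ for every $\omega$.
\end{enumerate}

Property (I4) comes from the definition in \cite[Section 2.1]{KMbn}. The role of $\omega$ is to specify an $SO(3)$ bundle on the complement whose class $w_2$ is dual to $\omega$. Since $H_1(S^3,K;\F)=0$, this bundle is isomorphic to the one for $\omega=\emptyset$, by an isomorphism that is the identity over the fixed ball. Such an isomorphism identifies the configuration spaces, the Chern--Simons functionals, and the local systems.

\section{A technical result for $\Is$}
\label{sec:techI}

\subsection{Bands}
A \emph{band} on a link $L$ is an embedded rectangle $B\subset S^3$ that meets $L$ exactly in two opposite sides, its \emph{feet}. Surgery along $B$ gives a link $L_B$, and a saddle cobordism from $L$ to $L_B$ called the \emph{trace} of $B$.

\begin{definition}
A band $B$ on an oriented link $L$ is \emph{compatible} if the orientation of $L$ extends over its trace. A band on a knot $K$ is \emph{orientable} if it is compatible with an orientation of $K$, and \emph{unorientable} otherwise.
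\end{definition}

A band $B$ on a knot $K$ is unorientable exactly when $K_B$ is again a knot. Write $\ol S$ for the reflection of a cobordism $S$ in the $I$ coordinate. We use two elementary facts.

\begin{enumerate}
\item[(B1)] Changing the order in which disjoint bands are attached changes the resulting cobordism by an isotopy rel boundary.
\item[(B2)] If $S$ is the trace of $k$ disjoint compatible bands $B_1,\dots,B_k$ on $L$, then $\ol S\circ S$ is obtained from $I\times L$ by adding $k$ oriented tubes, along $1$-handles $[s_i,t_i]\times B_i$. Up to isotopy, the intervals $[s_i,t_i]$ can be chosen freely in the interior of $I$.
\end{enumerate}

\subsection{One unorientable band}

\begin{proposition}
\label{prop:I}
Let $B$ be an unorientable band on a knot $K$. Then there are $\cS$-linear maps $f\colon\Is(K)\to\Is(K_B)$ and $g\colon\Is(K_B)\to\Is(K)$ with $g\circ f=P\cdot\id$.
\end{proposition}

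\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
\fill[gray!25] (-0.4,0) rectangle (0.4,1.2);
\draw (-0.4,0)--(-0.4,1.2);
\draw (0.4,0)--(0.4,1.2);
\draw (-2.2,0) .. controls (-2.2,-1.3) and (-1.2,-1.5) .. (-0.5,-1.5)
 .. controls (0,-1.5) and (0,-1.1) .. (0.5,-1.1)
 .. controls (1.2,-1.1) and (1.8,-0.9) .. (1.8,0);
\draw[white,line width=5pt] (-0.5,-1.1) .. controls (0,-1.1) and (0,-1.5) .. (0.5,-1.5);
\draw (-1.8,0) .. controls (-1.8,-0.9) and (-1.2,-1.1) .. (-0.5,-1.1)
 .. controls (0,-1.1) and (0,-1.5) .. (0.5,-1.5)
 .. controls (1.2,-1.5) and (2.2,-1.3) .. (2.2,0);
\draw[very thick] (-3.2,0)--(3.2,0);
\node at (0,0.6) {$B$};
\node at (2.3,-1.2) {$A$};
\node at (3.55,0) {$K$};
\end{tikzpicture}
\caption{The band $A$ straddles one foot of $B$. The handedness of its half twist is chosen in the proof.}
\label{fig:crosscap}
\end{figure}

\begin{proof}
Choose a small ball around one foot of $B$, in which $K$ is a straight segment and $B$ lies in a half-plane bounded by that segment. In this ball, take a band $A$ that follows a semicircle in the opposite half-plane, has its feet on either side of the foot of $B$, and has one half twist. See Figure~\ref{fig:crosscap}. The bands $A$ and $B$ are disjoint, and $A$ is unorientable.

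A birth, a trivial half-twisted band, and a death form the usual movie of a standard $\RP$. The two choices of half twist give mirror images, hence both $R_+$ and $R_-$. We can therefore choose the half twist so that the trace $S$ of $A$ on $K$ is $(I\times K)\# R_+$, followed by an isotopy from $K$ to $K_A$. By (I3), there is a disc $\pi$ for which
\[
\phi=\Is(S)_\pi\colon\Is(K)\to\Is(K_A)
\]
is an isomorphism.

The feet of $A$ cut $K$ into a short arc and a long arc, each containing one foot of $B$. Orient $K$, and orient $K_A$ to agree with $K$ on the long arc. Because of the half twist, the two orientations disagree on the short arc. Thus the orientation has changed at exactly one foot of $B$, and so $B$ is \emph{orientable} as a band on $K_A$. Let $T$ be its trace on $K_A$. By (B2) and (I1), $\Is(\ol T\circ T)=P\cdot\id$. Hence the cobordism $Z=\ol T\circ T\circ S$ satisfies
\[
\Is(Z)_\pi=P\cdot\phi.
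\]

Now use (B1) to attach $B$ before $A$, that is, to go the other way around the square
\[
\begin{CD}
K @>{A}>> K_A\\
@V{B}VV @VV{B}V\\
K_B @>{A}>> (K_A)_B.
\end{CD}
\]
After this ambient isotopy, $K_B$ is a regular level of $Z$. Let the isotopy carry $\pi$ along. By general position, we may assume that $\pi$ meets this level transversely, in a $1$-manifold $\omega$ with boundary on $K_B$. Cutting $(Z,\pi)$ there factors $P\cdot\phi$ as
\[
\Is(K)\longrightarrow\Is(K_B)_\omega\longrightarrow\Is(K_A).
\]
The middle term is isomorphic to $\Is(K_B)$ by (I4). Composing with $\phi^{-1}$ gives the result.
\end{proof}

\subsection{Ribbon concordances}
Let $K\sqcup O_m$ denote the split union of a knot $K$ and an $m$-component unlink. By a \emph{ribbon concordance} from $K$ to a knot $J$ we mean $m$ births, followed by the trace of $m$ disjoint bands that turn $K\sqcup O_m$ into $J$. The next lemma is a standard neck-cutting argument (compare \cite{LZ}), which we include for completeness.

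\begin{lemma}
\label{lem:ribbon}
A ribbon concordance $C$ from $K$ to $J$ induces an injection $\Is(K)\to\Is(J)$.
\end{lemma}

\begin{proof}
The components of $K\sqcup O_m$ are the vertices of a tree whose edges are the bands, so we can orient the link to make all the bands compatible. Let $p_i$ and $q_i$ lie on the two feet of the $i$-th band. Apply (B2) with disjoint time intervals, and then (I1) to each tube. This gives
\[
\Is(\ol C)\circ\Is(C)=\varepsilon\circ\prod_{i=1}^m(\Lambda_{p_i}+\Lambda_{q_i}+P)\circ\iota,
\]
where $\iota$ is induced by the births and $\varepsilon$ by their reflections.

Each term in the expansion is a multiple of the map induced by $I\times K$ together with $m$ split unknotted spheres, with at most $m$ dots in total. By (I2), the term vanishes unless every sphere has a dot. In that case each edge of the tree contributes a dot, and each vertex other than $K$ receives exactly one. Working inwards from the leaves, we see that each edge must place its dot on its end farther from $K$. So one term remains, and by (I2) it is the identity.
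\end{proof}

\section{Background on unoriented knot Floer homology}
\label{sec:bgU}

The $\F[U]$-module $\HFK(K)$ is the homology of the complex obtained by setting $V=U$ in the knot Floer complex over $\F[U,V]$ of a doubly based knot $(K,w,z)$. Its isomorphism type depends only on $K$~\cite[Section 2]{OSS}.

\subsection{Oriented cobordisms}
We need cobordism maps only for oriented knot cobordisms $S$, with the simplest decoration: the $w$-region is a strip joining the two ends, and the $z$-region is its connected complement. Zemke's TQFT~\cite{Ztqft} gives $\F[U]$-linear maps $F_S$ on $\HFK$, which are isotopy invariant and respect composition. A product with a vertical strip induces the identity. The following two properties hold over $\F[U,V]$ up to chain homotopy, with $V$ as the factor in (H1), and we record them after setting $V=U$.

\begin{enumerate}
\item[(H1)] \cite[Lemma 3.1 and the paragraph after it]{JMZ} Adding an oriented tube with both feet in the $z$-region multiplies $F_S$ by $U$.
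\item[(H2)] \cite[Theorem 1.7 and its proof in Section 4]{Zribbon} If $C$ is a ribbon concordance, then $F_{\ol C}\circ F_C=\id$. In particular, $F_C$ is injective.
\end{enumerate}

\subsection{Grid diagrams}
A grid diagram $G$ is an $n\times n$ array of squares with two marked squares in each row and in each column. Joining the two markings in each row and in each column, with vertical segments passing over horizontal ones, gives a link diagram.

Identify opposite sides of the array to form a torus. A \emph{state} is a set of $n$ lattice points, one on each horizontal circle and one on each vertical circle. A \emph{rectangle from $\mathbf x$ to $\mathbf y$} is an embedded rectangle whose north-east and south-west corners form $\mathbf x\setminus\mathbf y$, and whose other two corners form $\mathbf y\setminus\mathbf x$. It is \emph{empty} if its interior misses $\mathbf x$. The complex $\GC(G)$ is freely generated over $\F[U]$ by the states, with
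\[
\partial\mathbf x=\sum_{\mathbf y}\sum_{r}U^{W_G(r)}\,\mathbf y.
\]
Here $r$ runs over the empty rectangles from $\mathbf x$ to $\mathbf y$, and $W_G(r)$ is the number of markings in $r$. The usual labelling of the markings by $X$ and $O$ plays no part.

\begin{enumerate}
\item[(H3)] \cite[Section 2.4]{OSS} If $G$ represents a knot $K$, then $H_*(\GC(G))$ is isomorphic to a direct sum of $2^{n-1}$ copies of $\HFK(K)$.
\end{enumerate}

\section{A technical result for $\HFK$}
\label{sec:techU}

The maps in the next proposition are the saddle maps of \cite[Section 5]{OSS}. We give the construction in full.

\begin{proposition}
\label{prop:U}
Two knots that differ by one band surgery have grid diagrams $G$ and $G'$ for which there are $\F[U]$-linear chain maps $f\colon\GC(G)\to\GC(G')$ and $g\colon\GC(G')\to\GC(G)$ with $g\circ f=U\cdot\id$ and $f\circ g=U\cdot\id$.
\end{proposition}

\begin{figure}[ht]
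\centering
\begin{tikzpicture}[scale=0.7]
\draw[gray] (-1,-1) grid (1,1);
\draw[very thick] (-1.7,0.5)--(0.5,0.5)--(0.5,1.7);
\draw[very thick] (1.7,-0.5)--(-0.5,-0.5)--(-0.5,-1.7);
\fill (0.5,0.5) circle (4pt);
\fill (-0.5,-0.5) circle (4pt);
\draw[fill=white] (0,0) circle (3pt);
\node at (-2.5,0) {$G$};
\begin{scope}[xshift=6.5cm]
\draw[gray] (-1,-1) grid (1,1);
\draw[very thick] (-1.7,0.5)--(-0.5,0.5)--(-0.5,-1.7);
\draw[very thick] (1.7,-0.5)--(0.5,-0.5)--(0.5,1.7);
\fill (-0.5,0.5) circle (4pt);
\fill (0.5,-0.5) circle (4pt);
\draw[fill=white] (0,0) circle (3pt);
\node at (-2.5,0) {$G'$};
\end{scope}
\end{tikzpicture}
\caption{The block in which $G$ and $G'$ differ. The hollow dot is $c$.}
\label{fig:grid}
\end{figure}

\begin{proof}
Shrink the band to a small planar square. The two knots are then the two smoothings of a diagram with a single $4$-valent vertex $c$. Make this diagram rectilinear, with vertical segments over horizontal ones, and with the four segments at $c$ pointing north, south, east, and west. Arrange that no two segments are collinear, apart from opposite segments at $c$.

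Move the western segment slightly up, the eastern one down, the southern one left, and the northern one right. Give each horizontal segment a row and each vertical segment a column, and mark the corners of the diagram. The four segments just moved occupy two rows and two columns, which meet in a $2\times2$ block with centre $c$. Marking the north-east and south-west squares of the block gives a grid diagram $G$. Marking the other two instead gives a grid diagram $G'$. These represent the two smoothings; see Figure~\ref{fig:grid}.

The two diagrams have the same states and the same empty rectangles. Let $e(\mathbf x)=1$ if $c\in\mathbf x$, and $e(\mathbf x)=0$ otherwise. We claim that every rectangle $r$ from $\mathbf x$ to $\mathbf y$ satisfies
\begin{equation}
\label{eq:weights}
W_G(r)-W_{G'}(r)=e(\mathbf x)-e(\mathbf y).
\end{equation}
If $c$ is not a corner of $r$, then $r$ covers none of the block, two adjacent squares of it, or all of it, and both sides are $0$. If $c$ is the north-east or south-west corner of $r$, both sides are $1$. If $c$ is one of the other two corners, both sides are $-1$.

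Equation~\eqref{eq:weights} says precisely that
\[
f(\mathbf x)=U^{e(\mathbf x)}\,\mathbf x\qquad\text{and}\qquad g(\mathbf x)=U^{1-e(\mathbf x)}\,\mathbf x
\]
are chain maps. Both composites are multiplication by $U$.
\end{proof}

\section{Proof of the main theorem}
\label{sec:proof}

From now on, $(H,v,\Ord)$ denotes either $(\Is,P,\Ord_I)$ or $(\HFK,U,\Ord_U)$, and $F_S$ denotes the map induced by an oriented knot cobordism $S$ in the chosen theory.

\begin{lemma}
\label{lem:algebra}
Let $f\colon N\to N'$ and $g\colon N'\to N$ be module maps such that $v^a\cdot g\circ f=v^k\cdot\id$. Then $\Ord(N)\leq\max\{\Ord(N'),a\}+k-a$.
\end{lemma}

\begin{proof}
We may assume that $\ell=\max\{\Ord(N'),a\}$ is finite. If $x\in N$ is torsion, so is $f(x)$, and therefore $v^{\ell-a+k}x=g(v^\ell f(x))=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:band}]
Apply Lemma~\ref{lem:algebra}, with $a=0$ and $k=1$, to Propositions~\ref{prop:I} and~\ref{prop:U}. In the second case use (H3), noting that a module has the same torsion order as a direct sum of copies of itself.
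\end{proof}

The last ingredient is the argument of \cite[Proposition 4.1]{JMZ} in the case with no births.

\begin{lemma}
\label{lem:orientable}
Suppose that surgery along $k$ disjoint orientable bands on a knot $J$ gives a split union $K\sqcup O_M$. Then $\Ord(J)\leq\max\{\Ord(K),M\}+k-M$.
\end{lemma}

\begin{proof}
Orient $J$, and let $S_0$ be the oriented trace of the bands. Cap off $O_M$ with disjoint discs $D_1,\dots,D_M$ that miss $K$, to get a connected oriented cobordism $S$ from $J$ to $K$.

By (B2), the surface $\ol{S_0}\circ S_0$ is $I\times J$ with $k$ oriented tubes added. It is also $\ol S\circ S$ with $M$ oriented tubes added, along the $1$-handles $[s,t]\times D_i$ that join each cap to its reflection. For $\HFK$, decorate all these surfaces by the vertical strip over a short arc of $J\cap K$ that misses the bands. All the tubes then have their feet in the $z$-region. By (I1) or (H1),
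\[
v^M\cdot F_{\ol S}\circ F_S=F_{\ol{S_0}\circ S_0}=v^k\cdot\id_{H(J)}.
\]
Now apply Lemma~\ref{lem:algebra}.
\end{proof}

\begin{restated}
If a cobordism $\Sigma\subset I\times S^3$ from a knot $K_1$ to a knot $K_2$, orientable or not, has $M$ local maxima, then in both theories
\[
\Ord(K_1)\leq\max\{\Ord(K_2),M\}+\gamma(\Sigma).
\]
\end{restated}

\begin{proof}
Let $\Sigma$ have $m$ local minima and $b$ saddles, so that $\gamma(\Sigma)=b-m-M$. Move the minima to the bottom, the maxima to the top, and the saddles to a common level, in the standard way~\cite{KSS}. Up to isotopy of the ends, this presents $\Sigma$ by $b$ disjoint bands on $K_1\sqcup O_m$ whose surgery gives $K_2\sqcup O_M$. We attach these bands in three stages.

Since $\Sigma$ is connected, so is the graph whose vertices are the components of $K_1\sqcup O_m$ and whose edges are the bands. First attach the $m$ bands of a spanning tree. This gives a knot $J_0$ and a ribbon concordance from $K_1$ to $J_0$. By Lemma~\ref{lem:ribbon} or (H2), $H(K_1)$ injects into $H(J_0)$, so
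\[
\Ord(K_1)\leq\Ord(J_0).
\]

Next, as long as some unused band is unorientable on the current knot $J_i$, attach it to obtain a knot $J_{i+1}$. Suppose that this process stops at $J_j$. By Proposition~\ref{prop:band},
\[
\Ord(J_0)\leq\Ord(J_j)+j.
\]

The remaining $b-m-j$ bands are all orientable on $J_j$, and they turn it into $K_2\sqcup O_M$. By Lemma~\ref{lem:orientable},
\[
\Ord(J_j)\leq\max\{\Ord(K_2),M\}+b-m-j-M.
\]
Combining the three inequalities proves the theorem.
\end{proof}

\end{document}
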